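\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}

\title[Halphen pencils of index two]{A short proof of the stability criterion for Halphen pencils of index two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zanardini's characterization of the Halphen pencils of index two that are stable or semistable in the sense of geometric invariant theory. The proof needs no classification of the sextics occurring in such pencils.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the stability of Halphen pencils of index two under $SL(3,\mathbb{C})$, in the sense of geometric invariant theory. Such a pencil $\cP$ consists of plane sextics and has nine double base points, some of which may be infinitely near. Blowing them up produces a rational elliptic surface $Y$. Its only multiple fiber comes from a double cubic $2C\in\cP$.

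Extending Miranda's work on pencils of cubics \cite{Mir}, Zanardini \cite{Z} determined the stability of $\cP$ from the fibers of $Y$. We prove her result in the following form. Throughout, the member of $\cP$ that corresponds to a fiber $F$ is denoted by $B$ and called the sextic of $F$.

\begin{thm}\label{main}
If $Y$ has no fiber of type $II^*$ or $III^*$, then $\cP$ is stable. If $Y$ has such a fiber $F$, then exactly one of the following holds.
\begin{enumerate}[(a)]
\item $B$ is a sum of three smooth conics, not necessarily distinct. In this case $B$ is semistable and $\cP$ is stable.
\item $B$ is unstable. In this case $\cP$ is strictly semistable if $F$ has type $III^*$, and unstable if $F$ has type $II^*$.
\end{enumerate}
\end{thm}

From it we deduce the three main theorems of \cite{Z}, restated below. We call a fiber \textbf{starred} if it has type $I_n^*$, $IV^*$, $III^*$ or $II^*$. These are the non-reduced fibers other than the multiple one. A one-parameter subgroup \textbf{destabilizes} a curve if it exhibits the curve as not stable.

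\begin{thm}[{\cite[Theorem 1.1]{Z}}]\label{z1}
Suppose $C$ is smooth. Then $\cP$ is stable precisely in the following cases:
\begin{enumerate}[(i)]
\item $Y$ has no starred fiber;
\item $Y$ has a single starred fiber, of type $I_n^*$ or $IV^*$;
\item exactly one non-multiple fiber $F$ satisfies $\lct(Y,F)\leq 1/4$, and its sextic is semistable;
\item $Y$ has two fibers of type $I_0^*$, and no one-parameter subgroup destabilizes both of their sextics.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{Z}}]\label{z2}
Suppose $C$ is singular. Then $\cP$ is stable precisely in the following cases:
\begin{enumerate}[(i)]
\item $Y$ has no starred fiber;
\item all members of $\cP$ are semistable, at most two are strictly semistable, and no one-parameter subgroup destabilizes two of them;
\item $Y$ has a fiber of type $IV^*$ whose sextic is unstable.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Z}}]\label{z3}
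For $\cP$ to be semistable it is necessary and sufficient that all its members be semistable or that $Y$ have no fiber of type $II^*$.
\end{thm}

The proof in \cite{Z} combines a computer-assisted study of Pl\"ucker coordinates with the classification and explicit constructions of \cite{Zc}, where $26$ cases are listed for the sextic of a fiber of type $II^*$, $III^*$ or $IV^*$.

The work closest to ours is that of Hattori and Zanardini \cite{HZ}, which treats Halphen pencils of every index. Using the link between stability and log canonical thresholds observed in \cite{Hac,KL}, they show in a few lines that $\cP$ is stable (resp.\ semistable) when all fibers have threshold $>1/4$ (resp.\ $\geq 1/4$) \cite[Theorem 4.2]{HZ}. Our proof of this direction is essentially theirs, and the idea of looking for a destabilizing toric divisor on $Y$ is also theirs. Their converse \cite[Theorem 4.5]{HZ} still draws on \cite{Zc}, and in index two its exceptions are specified as three of the examples constructed there.

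What is new here is Proposition \ref{key}, which replaces the classification by one argument covering both $II^*$ and $III^*$. Either the central component of the fiber is toric, and then it destabilizes $\cP$, or B\'ezout's theorem splits $B$ into smooth conics. Apart from the basic theory of surfaces, we rely only on the Hilbert--Mumford criterion, Kodaira's list of fibers and the construction of $Y$. No result of \cite{Z,Zc,Zn,HZ} is assumed.

\subsection*{Organization}
Section \ref{criterion} computes Hilbert--Mumford weights on $Y$. Section \ref{geometry} proves the alternative just described. Section \ref{stability} combines the two to prove Theorems \ref{main} to \ref{z3}.

\section{Stability Criterion in Terms of the Fibers}
\label{criterion}

\subsection{The surface and its fibers}

\begin{defi}
A pencil $\cP$ of complex plane sextics is a \textbf{Halphen pencil of index two} if its general member is integral and it has nine base points, counting infinitely near ones, each of multiplicity two.
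\end{defi}

Let $\pi:Y\to\PP^2$ be the blow-up of the base points. Then $\cP$ induces a relatively minimal genus one fibration $Y\to\PP^1$. It has exactly one multiple fiber, which has multiplicity two and corresponds to a double cubic $2C$ \cite[Chapter V, \S 6]{CD}. Because every base point is double, a fiber $F$ and its sextic $B=\pi_*F$ satisfy
\begin{equation}\label{pullback}
\pi^*B=F+2K_{Y/\PP^2}.
\end{equation}
In particular $F\sim -2K_Y$.

For a prime divisor $D$ over a smooth surface $X$, let $A_X(D)\geq 1$ denote its log discrepancy. It equals $1$ if $D$ is a curve on $X$. By the definition of the log canonical threshold (see \cite[Section 8]{Kol}),
\begin{equation}\label{lct}
\ord_D F\leq \frac{A_Y(D)}{\lct(Y,F)}.
\end{equation}

Table \ref{fibers} lists Kodaira's types of fibers \cite[V.7]{BHPV}, with ${}_2I_n$ standing for the multiple fiber. The thresholds for $II$, $III$ and $IV$ are those of a cusp, a tacnode and an ordinary triple point. In all other cases the support of $F$ has normal crossings, so the threshold is the reciprocal of the largest multiplicity of a component.

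\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cccc|c|cccc|}
\hline
Type & $I_n$ & $II$ & $III$ & $IV$ & ${}_2I_n$ & $I_n^*$ & $IV^*$ & $III^*$ & $II^*$\\
\hline
$e(F)$ & $n$ & $2$ & $3$ & $4$ & $n$ & $n+6$ & $8$ & $9$ & $10$\\
$\lct(Y,F)$ & $1$ & $5/6$ & $3/4$ & $2/3$ & $1/2$ & $1/2$ & $1/3$ & $1/4$ & $1/6$\\
\hline
\end{tabular}
\medskip
\caption{Euler numbers and thresholds of the fibers}
\label{fibers}
\end{table}

\begin{lema}\label{euler}
If $Y$ has more than one starred fiber, then it has exactly two, both are of type $I_0^*$, and $C$ is smooth.
\end{lema}

\begin{proof}
The Euler numbers of the fibers add up to $e(Y)=12$. So two starred fibers must both have type $I_0^*$, and all other fibers then have Euler number $0$. In particular the multiple fiber has type ${}_2I_0$. Its image $C$ is a cubic of geometric genus one, hence smooth.
\end{proof}

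\subsection{The weights}

Let $\lambda$ be a nontrivial one-parameter subgroup of $SL(3)$ and $w$ a nonzero vector in a representation. Write $\mu(w,\lambda)$ for the least weight of $\lambda$ occurring in $w$. The Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK} states that $w$ is stable (resp.\ semistable) if and only if $\mu(w,\lambda)<0$ (resp.\ $\leq 0$) for all $\lambda$. Thus $\lambda$ destabilizes $w$ when $\mu(w,\lambda)\geq 0$. For a curve, $w$ is its equation. For a pencil generated by forms $g$ and $h$, it is the Pl\"ucker vector $g\wedge h$.

\begin{defi}
A prime divisor $D$ over $\PP^2$ is \textbf{toric} if there are coordinates $[x,y,z]$ and coprime integers $a\geq b\geq 0$ such that, in the chart $z=1$,
\[
\ord_D\Big(\sum g_{ij}x^iy^j\Big)=\min\{ai+bj\,:\,g_{ij}\neq 0\}.
\]
\end{defi}

For $(a,b)=(1,0)$ this divisor is the line $x=0$. Otherwise it is the exceptional divisor of the blow-up of the origin with weights $(a,b)$. In both cases $A_{\PP^2}(D)=a+b$.

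Any $\lambda$ acts on suitable coordinates with weights $r_x\geq r_y\geq r_z$ of sum zero. Write $(r_x-r_z,\,r_y-r_z)=c\,(a,b)$ with $c>0$ and $a,b$ coprime. This attaches a toric divisor $D$ to $\lambda$, and every toric divisor arises in this way. Only signs matter, so we may test stability with $\mu(\,\cdot\,,D)=\mu(\,\cdot\,,\lambda)/c$. The monomial $x^iy^jz^{6-i-j}$ has weight $c\,(ai+bj-2(a+b))$. Hence, for any sextic $B$,
\begin{equation}\label{plane}
\mu(B,D)=\ord_D B-2A_{\PP^2}(D).
\end{equation}

The next statement combines ideas from \cite[Section 3]{Zn} and \cite[Lemma 4.4]{HZ}.

\begin{prop}\label{weights}
Let $D$ be a toric divisor. For each fiber $F$, with sextic $B$,
\begin{equation}\label{muB}
\mu(B,D)=\ord_D F-2A_Y(D).
\end{equation}
At most one fiber has $\ord_D F>0$, and
\begin{equation}\label{muP}
\mu(\cP,D)=\max_F\,\ord_D F-4A_Y(D).
\end{equation}
\end{prop}

\begin{proof}
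We have $A_{\PP^2}(D)=A_Y(D)+\ord_D K_{Y/\PP^2}$. Substituting this and \eqref{pullback} into \eqref{plane} gives \eqref{muB}.

Distinct fibers are disjoint, so at most one contains the center of $D$ on $Y$. Choose $F$ with $\ord_D F$ maximal, and let $g$ be an equation of its sextic. By \eqref{muB}, every other member of $\cP$ has weight $-2A_Y(D)$.

Let $m$ be a monomial of least weight in $g$. Choose a second generator $h$ of $\cP$ in which $m$ does not occur, and let $m'$ be a monomial of least weight in $h$. Then $m\wedge m'$ occurs in $g\wedge h$, and no term of $g\wedge h$ has smaller weight. Therefore $\mu(\cP,D)=\mu(g,D)+\mu(h,D)$, which is \eqref{muP}.
\end{proof}

\section{\texorpdfstring{The Geometry of Fibers of Type $II^*$ and $III^*$}{The Geometry of Fibers of Type II* and III*}}
\label{geometry}

\subsection{The exceptional curves}

We begin with some well-known facts about $\pi$ (compare \cite[Section 4]{Zc}, where the exceptional curves are also located in the dual graphs of the fibers).

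\begin{lema}\label{negative}
Let $R\subset Y$ be a smooth rational curve with $R^2<0$. Then either $R^2=-2$ and $R$ lies in a fiber, or $R^2=-1$ and every fiber component that meets $R$ has multiplicity at most two.
\end{lema}

\begin{proof}
By adjunction, $0\leq F\cdot R=-2K_Y\cdot R=2(R^2+2)$ for every fiber $F$. So either $R^2=-2$ and $F\cdot R=0$, or $R^2=-1$ and $F\cdot R=2$.
\end{proof}

In particular, in the course of the nine blow-ups, at most one point is blown up on each exceptional curve and its strict transforms. So the base points over a base point $P_1\in\PP^2$ form a sequence $P_1,\ldots,P_n$, where $P_{i+1}$ lies on the exceptional curve of $P_i$ and on no other exceptional curve. Let $E_i\subset Y$ be the strict transform of the exceptional curve of $P_i$. This description has three consequences.
\begin{enumerate}[(E1)]
\item The curves $E_1,\ldots,E_n$ form a chain, with $E_i^2=-2$ for $i<n$ and $E_n^2=-1$. The coefficient of $E_i$ in $K_{Y/\PP^2}$ is $i$.
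\item Some smooth curve germ $\gamma$ passes through $P_1,\ldots,P_n$. For $i\leq n$, a smooth curve passes through $P_1,\ldots,P_i$ if and only if its intersection number with $\gamma$ at $P_1$ is at least $i$.
\item If a line passes through $P_1,\ldots,P_i$, then $E_i$ is toric. Indeed, take $P_1$ to be the origin and the line to be $x=0$. The first $i$ blow-ups have a chart $(u,y)\mapsto(uy^i,y)$ in which the last exceptional curve is $y=0$. So $E_i$ is toric with $(a,b)=(i,1)$.
\end{enumerate}

\subsection{The central component}

Let $F$ be a fiber of type $III^*$ or $II^*$. Its dual graph, labeled by multiplicities, is respectively
\begin{equation}\label{graphs}
\begin{array}{r@{}c@{}l}
 & 2 & \\
 & | & \\
1-2-3-{} & \mathbf{4} & {}-3-2-1
\end{array}
\qquad
\begin{array}{r@{}c@{}l}
 & 3 & \\
 & | & \\
1-2-3-4-5-{} & \mathbf{6} & {}-4-2
\end{array}
\end{equation}
The \textbf{central component} $\Theta$, shown in bold, is the only component that meets three others.

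\begin{prop}\label{key}
If $\Theta$ is not toric, then $B$ is a sum of three smooth conics.
\end{prop}

\begin{proof}
\emph{Step 1: $F$ contains the first four curves of an exceptional chain.}
The multiplicity of $\Theta$ is at least four and $B=\pi_*F$ has degree six. If $\pi(\Theta)$ were a curve, it would therefore be a line, and $\Theta$ would be toric. So $\Theta=E_k$ in some chain $E_1,\ldots,E_n$, and $k<n$ because $\Theta^2=-2$.

Let $L$ be the line through $P_1$ and $P_2$, and let $j$ be the largest index such that $L$ passes through $P_1,\ldots,P_j$. By (E3), $2\leq j<k$. The curve $E_{k+1}$ meets $\Theta$, so it is a $(-2)$-curve by Lemma \ref{negative}. Thus $E_1,\ldots,E_{k+1}$ is a connected chain of $(-2)$-curves containing $\Theta$, and it lies in $F$. Since $k\geq 3$, it includes $E_1,\ldots,E_4$.

\smallskip
\emph{Step 2: $L\not\subset B$, $j=2$ and $\ord_{E_4}B=12$.}
The strict transform $\overline{L}\subset Y$ of $L$ meets $E_j$. But $E_j$ is not central, and it already meets the two components $E_{j-1}$ and $E_{j+1}$ of $F$. So $\overline{L}$ is not a component of $F$, that is, $L\not\subset B$.

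Since $\overline{L}$ meets $F$, it lies in no other fiber either. Also $\overline{L}^2\leq 1-j<0$. Lemma \ref{negative} now shows that $\overline{L}^2=-1$, so that $j=2$, and that $E_2$ has multiplicity at most two in $F$.

Hence $E_1,E_2,E_3,E_4$ is a path in \eqref{graphs} whose second vertex has label at most two. Every such path is labeled $1,2,3,4$. By \eqref{pullback} and (E1),
\[
\ord_{E_4}B=4+2\cdot 4=12.
\]

\emph{Step 3: every irreducible component $G$ of $B$ is a smooth conic.}
As $G\neq L$, we can choose a point $q\in G$ lying neither on $L$ nor on another component of $B$. There is a conic $Q$ through $q$ with $(Q\cdot\gamma)_{P_1}\geq 4$, since these are five linear conditions. The intersection number of a line with $\gamma$ is two for $L$ and at most one for any other line. So if $Q$ were singular it would be $2L$, which misses $q$. Thus $Q$ is smooth, and it passes through $P_1,\ldots,P_4$ by (E2).

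Suppose $Q\not\subset B$. After blowing up $P_1,\ldots,P_4$, the strict transform of $Q$ meets the fourth exceptional curve, which has coefficient $12$ in the total transform of $B$. Therefore $(Q\cdot B)_{P_1}\geq 12$. Counting $q$ as well gives $Q\cdot B\geq 13$, contrary to B\'ezout's theorem. So $Q$ is a component of $B$ through $q$, which means $Q=G$.
\end{proof}

\section{Stability of the Pencil}
\label{stability}

\subsection{Sufficient conditions}

We consider first the members of $\cP$, and then $\cP$ itself.

\begin{prop}\label{members}
The sextic of a reduced fiber is stable. The curve $2C$ and the sextic of a fiber of type $I_n^*$ are semistable. No one-parameter subgroup destabilizes two distinct members of $\cP$.
\end{prop}

\begin{proof}
Let $D$ be toric. By \eqref{lct} and Table \ref{fibers}, $\ord_DF<2A_Y(D)$ if $F$ is reduced, and $\ord_DF\leq 2A_Y(D)$ if $F$ has type ${}_2I_n$ or $I_n^*$. The first two claims follow from \eqref{muB}. By the same formula, $\mu(B,D)\geq 0$ forces $\ord_DF>0$, and this holds for at most one fiber.
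\end{proof}

Thus the conditions on one-parameter subgroups in Theorems \ref{z1} and \ref{z2} always hold.

\begin{prop}\label{sufficient}
If no fiber of type $II^*$ or $III^*$ has an unstable sextic, then $\cP$ is stable. If $Y$ has no fiber of type $II^*$, then $\cP$ is semistable.
\end{prop}

\begin{proof}
Let $D$ be toric. If $F$ is not of type $II^*$ or $III^*$, then $\ord_DF\leq 3A_Y(D)$ by \eqref{lct} and Table \ref{fibers}. If the sextic of $F$ is semistable, then $\ord_DF\leq 2A_Y(D)$ by \eqref{muB}. Under the first hypothesis, \eqref{muP} therefore gives $\mu(\cP,D)<0$. Under the second, every fiber satisfies $\ord_DF\leq 4A_Y(D)$, and so $\mu(\cP,D)\leq 0$.
\end{proof}

\subsection{Necessary conditions}

It remains to see what happens in the two cases allowed by Proposition \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Proposition \ref{sufficient}. Let $F$ have type $II^*$ or $III^*$. It is the only starred fiber, by Lemma \ref{euler}.

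Suppose $B$ is a sum of three smooth conics. A smooth conic is semistable, because its discriminant is a nonvanishing invariant. The least weight of a product of forms is the sum of their least weights, so $B$ is semistable too. Then $\cP$ is stable by Proposition \ref{sufficient}. This is case (a).

Otherwise $\Theta$ is toric, by Proposition \ref{key}. Since $A_Y(\Theta)=1$, Proposition \ref{weights} gives
\[
\mu(B,\Theta)=\ord_\Theta F-2,\qquad \mu(\cP,\Theta)=\ord_\Theta F-4,
\]
where $\ord_\Theta F$ is $6$ for $II^*$ and $4$ for $III^*$. So $B$ is unstable for both types. For $II^*$ the pencil is unstable. For $III^*$ it is not stable, and it is semistable by Proposition \ref{sufficient}. This is case (b).
\end{proof}

\subsection{Zanardini's theorems}

By Theorem \ref{main}, $\cP$ fails to be stable exactly when some fiber of type $II^*$ or $III^*$ has an unstable sextic.

\begin{proof}[Proof of Theorem \ref{z1}]
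By Lemma \ref{euler} there are four mutually exclusive possibilities for the starred fibers: none; one, of type $I_n^*$ or $IV^*$; one, of type $II^*$ or $III^*$; two, of type $I_0^*$. In the first, second and fourth, $\cP$ is stable and (i), (ii) and (iv) hold respectively, the last by Proposition \ref{members}.

In the third, (i), (ii) and (iv) fail. By Table \ref{fibers} the starred fiber is the only one with threshold at most $1/4$. The pencil is stable if and only if the sextic of this fiber is semistable, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{z2}]
As $C$ is singular, $Y$ has at most one starred fiber by Lemma \ref{euler}. So each of (i), (ii) and (iii) excludes a fiber of type $II^*$ or $III^*$ with unstable sextic, and implies that $\cP$ is stable.

Conversely, suppose that $\cP$ is stable and (i) fails, and let $F$ be the starred fiber. If $B$ is semistable, then (ii) holds by Proposition \ref{members}, since every member other than $B$ and $2C$ comes from a reduced fiber. If $B$ is unstable, then Proposition \ref{members} excludes type $I_n^*$, and Theorem \ref{main} excludes types $II^*$ and $III^*$. So (iii) holds.
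\end{proof}

\begin{proof}[Proof of Theorem \ref{z3}]
If there is no fiber of type $II^*$, then $\cP$ is semistable by Proposition \ref{sufficient}. If $F$ has type $II^*$, then every member other than $B$ is semistable, by Lemma \ref{euler} and Proposition \ref{members}. So all members are semistable if and only if $B$ is. By Theorem \ref{main}, this happens if and only if $\cP$ is semistable.
\end{proof}

\end{document}
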